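\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A fundamental theorem of natural selection\\ for some structured equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selection at a diploid locus, in a population with overlapping generations, is described by a system of quadratic renewal equations. For such systems the mean fitness need not increase. We give an explicit functional that replaces it, and we deduce that solutions converge to a stable population, for any number of alleles and without any genericity assumption. This covers the Nagylaki--Crow equations with multiplicative fertilities, several classes of age-dependent life histories under strong selection, and general life histories under weak selection. For two alleles with heterozygote advantage, we also exclude the oscillations left open by Norton in 1928, at any strength of selection, whenever the two homozygotes have proportional maternity functions.
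\end{abstract}

\section*{Introduction}

Age structure and sexual reproduction are two basic ingredients of population dynamics. Fournier and Perthame \cite{FP} showed that each of them, taken separately and without selection, leads to an equation which does not expand a suitable transport distance. Here we combine the two, with Mendelian inheritance, and we let the birth and death rates depend on the genotype. There may then be several attracting states, so that non-expansion is no longer the right tool. The main question remains whether solutions converge.

Without age structure, the answer is classical. The mean fitness increases, which is Fisher's fundamental theorem \cite{Fi,Ki}, and every trajectory converges \cite{LA}. The age-structured equations are due to Haldane \cite{Ha} and Norton \cite{No}, and they underlie the evolutionary theory of life histories, see the book \cite{Ch}. For two alleles, Norton proved fixation under directional selection. When the heterozygote is the fittest, he could not exclude that the gene frequency oscillates forever. The difficulty is that parents, unlike newborns, are not in Hardy--Weinberg proportions. It is already present when the rates do not depend on age, that is in the model of Nagylaki and Crow \cite{NC}, where Fisher's theorem was obtained as an approximation for weak selection. Beyond two alleles, we know of no general convergence theorem for these models.

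The aim of this paper is to give an exact form of the fundamental theorem and to prove convergence with it. Let $\beta_g(t)$ be the birth rate of genotype $g$. Pick a parent of an individual born at time $t$, and call $g$ its genotype and $a$ its age. The quantity which increases is
\begin{equation}\label{rho}
\rho(t)=\frac{\mathbb E\big[\log\beta_g(t)-\log\beta_g(t-a)\big]}{\mathbb E[a]}.
\end{equation}
This holds when the discounted maternity functions are non-increasing. The system is invariant under a family of convolutions, and this allows us to reduce many life histories with a juvenile period to that case.

Several known ideas enter the proofs. Formula \eqref{rho} is a dynamical version of Demetrius' variational expression of the growth rate \cite{De}. Its monotonicity combines the entropy argument behind the EM algorithm \cite{NH} with the energy method for Volterra equations with monotone kernels \cite{LN,GLS}. The convolutions play the role of the multipliers of Zames and Falb \cite{ZF}, and convergence to a single point uses the gradient inequality of \L ojasiewicz \cite{Lo}. Unlike the general relative entropy \cite{MMP}, the functional does not refer to a given steady state.

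The paper is arranged by increasing generality. Section~\ref{s1} explains the method when the rates are constant. We then turn to the renewal equation, prove the convergence theorem, and list life histories to which it applies. The last section is about heterozygote advantage and uses a different functional. We do not settle Norton's question for three unrelated maternity functions under strong selection.

\medskip
\noindent{\bf Notation.} There are $n$ alleles. Genotypes are ordered pairs $g=(i,j)$, and all quantities indexed by $g$ are symmetric in $(i,j)$. If gametes of type $i$ are produced at rate $x_i\geq0$ and unite at random, then the total birth rate, the gene frequencies and the birth rates of the genotypes are
\begin{equation}\label{HW}
B=\sum_i x_i,\qquad p_i=\frac{x_i}{B},\qquad \beta_{ij}=\frac{x_ix_j}{B},
\end{equation}
with $\beta=0$ if $B=0$. Note that $\sum_j\beta_{ij}=x_i$. When all $x_i>0$, we set $\ell_i=\log(x_i^2/B)$. Then $\log\beta_{ij}=(\ell_i+\ell_j)/2$, so that for every symmetric array $(z_g)$,
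\begin{equation}\label{add}
\sum_g z_g\log\beta_g=\sum_i\ell_i\sum_j z_{ij}.
\end{equation}
We write $u*v(t)=\int_0^tu(a)v(t-a)\dd a$ and $\wh u(r)=\int_0^\infty e^{-ra}u(a)\dd a$.

\section{The birth and death equation}\label{s1}

Suppose first that genotype $g$ has a constant fertility $b_g>0$ and a constant death rate $d_g\geq 0$. The numbers $N_g$ of individuals solve
\begin{equation}\label{NCeq}
\dot N_g=\beta_g-d_gN_g,\qquad x_i=\sum_jb_{ij}N_{ij},
\end{equation}
with $\beta$ given by \eqref{HW}. This is the model of \cite{NC} with random mating and multiplicative fertilities. An additional death rate common to all individuals, for instance a logistic one, would not affect the frequencies, here or in the next sections.

We set $d_*=\min_gd_g$. When all $N_g>0$, there is a unique $R\in(-d_*,\infty)$ such that
\begin{equation}\label{defR}
\sum_gb_gN_g\log\frac{\beta_g}{(R+d_g)N_g}=0,
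\end{equation}
because the left hand side decreases from $+\infty$ to $-\infty$ as a function of $R$.

\begin{theorem}\label{t1}
For every solution of \eqref{NCeq} with all $N_g(0)>0$,
\begin{equation}\label{ft1}
\Big(\sum_g\frac{b_gN_g}{R+d_g}\Big)\,\dot R
=\sum_gb_g\big(\beta_g-(R+d_g)N_g\big)\log\frac{\beta_g}{(R+d_g)N_g}\ \geq 0 .
\end{equation}
Moreover, there are a probability vector $p^*$ and $r^*>-d_*$ such that $N_{ij}(t)/B(t)\to p_i^*p_j^*/(r^*+d_{ij})$ for all $i,j$. In particular the genotype frequencies converge.
\end{theorem}

When the growth rates $m_g=\dot N_g/N_g$ are close to each other, $R$ is to leading order their mean, and \eqref{ft1} says that $\dot R$ is their variance. Each individual is weighted by its reproductive value $b_g/(R+d_g)$, as Fisher prescribed.

\begin{proof}
We have $\sum_gb_gN_g\,\p_t\log\beta_g=\sum_ix_i\dot\ell_i=\dot B=\sum_gb_g\dot N_g$. Hence, when we differentiate \eqref{defR}, the derivatives of $\log\beta_g$ and of $\log N_g$ cancel, and
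\[
\Big(\sum_g\frac{b_gN_g}{R+d_g}\Big)\,\dot R=\sum_gb_g(\beta_g-d_gN_g)\log\frac{\beta_g}{(R+d_g)N_g}.
\]
Subtracting $R$ times \eqref{defR} gives \eqref{ft1}.

Next, let $r=R(0)$ and $V=\sum_gb_gN_g/(r+d_g)$. Since $z-1\geq\log z$ and $R(t)\geq r$,
\[
\dot V-rV=\sum_gb_gN_g\Big(\frac{\beta_g}{(r+d_g)N_g}-1\Big)\geq0 .
\]
Thus $B(t)\geq ce^{rt}$ with $c>0$ and $r>-d_*$. Now $x$ solves the renewal system \eqref{ren} below, with $k_g(a)=b_ge^{-d_ga}$ and $f_i(t)=\sum_jk_{ij}(t)N_{ij}(0)$, and we have $x_i\geq f_i$. So Theorem~\ref{t3} applies with $r_0=-d_*$ and $h=0$. We conclude by dominated convergence in
$N_g(t)=e^{-d_gt}N_g(0)+\int_0^te^{-d_ga}\beta_g(t-a)\dd a$, divided by $B(t)$.
\end{proof}

\section{The renewal equation with Mendelian inheritance}\label{s2}

When the rates depend on the age $a$, the densities $u_g(t,a)$ solve
\begin{equation}\label{pde}
\left\{\begin{array}{l}
\p_tu_g+\p_au_g+d_g(a)u_g=0,\qquad t\geq0,\ a\geq0,\\[4pt]
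u_g(t,0)=\beta_g(t),\qquad \displaystyle x_i(t)=\sum_j\int_0^\infty b_{ij}(a)u_{ij}(t,a)\dd a,
\end{array}\right.
\end{equation}
again with \eqref{HW}. We introduce the maternity functions $k_g(a)=b_g(a)\exp(-\int_0^ad_g)$. Integrating along characteristics, we arrive at
\begin{equation}\label{ren}
x_i=f_i+\sum_jk_{ij}*\beta_{ij},\qquad i=1,\dots,n,
\end{equation}
where $f_i\geq0$ is the contribution of the individuals alive at time $0$. The map $x\mapsto\beta$ is Lipschitz on $[0,\infty)^n$. Therefore \eqref{ren} has a unique continuous non-negative solution when the $k_g$ are locally bounded and the $f_i$ are continuous.

We set $\beta_g(t)=0$ for $t<0$, $F=\sum_if_i$, and
\begin{equation}\label{LA}
L=\sum_g\big[\beta_g\log\beta_g-k_g*(\beta_g\log\beta_g)\big],\qquad
A(t)=\sum_g\int_0^\infty a\,k_g(a)\beta_g(t-a)\dd a,\qquad \rho=\frac LA .
\end{equation}
At a time when all $x_i(t)>0$, we deduce from \eqref{add} and \eqref{ren} that
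\begin{equation}\label{L2}
L(t)=\sum_g\int_0^\infty k_g(a)\beta_g(t-a)\log\frac{\beta_g(t)}{\beta_g(t-a)}\dd a+\sum_if_i(t)\ell_i(t).
\end{equation}
So $\rho$ is the quantity \eqref{rho} once $f$ vanishes. We shall use the function
\[
\Phi(y,z)=y\log(y/z)-y+z\ \geq\ (\sqrt y-\sqrt z)^2,\qquad y\geq0,\ z>0,
\]
the Stieltjes measures $m_g^r({\rm d}a)=rk_g(a)\dd a-{\rm d}k_g(a)$ on $(0,\infty)$, and
\begin{align*}
\cH_r(t)&=\sum_g\int_0^\infty\Phi\big(\beta_g(t-a),e^{-ra}\beta_g(t)\big)\,k_g(a)\dd a,\\
\cD_r(t)&=\sum_g\int_0^\infty\Phi\big(\beta_g(t-a),e^{-ra}\beta_g(t)\big)\,m^r_g({\rm d}a),\\
W_i(r,p)&=\sum_j\wh k_{ij}(r)p_j,\qquad W(r,p)=\sum_ip_iW_i(r,p).
\end{align*}
The Malthusian parameter of a population with frozen gene frequencies $p$ is the root $r$ of $W(r,p)=1$.

\begin{theorem}\label{t2}
Assume that the $k_g$ have compact support and bounded variation. On any time interval where $f=0$ and all $x_i>0$, it holds almost everywhere that
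\[
A\,\dot\rho=\cD_\rho .
\]
In particular $\dot\rho\geq0$ whenever the functions $a\mapsto e^{-\rho a}k_g(a)$ are non-increasing.
\end{theorem}

This is the case $r=\rho(t)$ of \eqref{id2} below. The lemma does not require $f\geq0$.

\begin{lemma}\label{lem}
Let $x\geq0$ be a continuous solution of \eqref{ren}, with $f$ locally Lipschitz and $k_g$ locally of bounded variation. For almost every $t$ such that all $x_i(t)>0$, and for every $r$ such that the functions $e^{-ra}k_g(a)$ are integrable and of bounded variation,
\begin{align}
L-rA&=B\,\big(W(r,p)-1\big)-\cH_r+F+\sum_if_i\ell_i,\label{id1}\\
\dot L-r\dot A-r(L-rA)&=\cD_r+\dot F+\sum_i(\dot f_i-rf_i)\ell_i,\label{id2}\\
\dot x_i-rx_i&=\sum_j\int_0^\infty\big[e^{-ra}\beta_{ij}(t)-\beta_{ij}(t-a)\big]m^r_{ij}({\rm d}a)+\dot f_i-rf_i.\label{id3}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{id1} follows by expanding $\Phi$ and using \eqref{L2}.

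If $v$ is locally bounded and vanishes for negative times, then $k_g*v$ is locally Lipschitz, with derivative $k_g(0+)v(t)+\int v(t-a)\dd k_g(a)$. Also $\int e^{-ra}m_g^r({\rm d}a)=k_g(0+)$. These two facts give \eqref{id3}.

By \eqref{add} and \eqref{ren},
\[
\frac{\rm d}{{\rm d}t}\sum_g\beta_g\log\beta_g=\dot B+\sum_i\dot x_i\ell_i
=\dot B+\sum_i\dot f_i\ell_i+\sum_g\log\beta_g\ \frac{\rm d}{{\rm d}t}(k_g*\beta_g).
\]
When we subtract the derivative of $\sum_gk_g*(\beta_g\log\beta_g)$, the terms containing $k_g(0+)$ cancel. We get
\begin{align*}
\dot L&=\dot B+\sum_i\dot f_i\ell_i+\sum_g\int\beta_g(t-a)\log\frac{\beta_g(t)}{\beta_g(t-a)}\dd k_g(a),\\
\dot A&=B-F+\sum_g\int a\,\beta_g(t-a)\dd k_g(a).
\end{align*}
Together with \eqref{L2}, this yields
\[
\sum_g\int\beta_g(t-a)\Big[\log\frac{\beta_g(t-a)}{\beta_g(t)}+ra\Big]m_g^r({\rm d}a)
=\dot L-r\dot A-r(L-rA)-\dot B+r(B-F)-\sum_i(\dot f_i-rf_i)\ell_i .
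\]
By \eqref{id3}, the remaining part of $\cD_r$ is $\dot B-rB-\dot F+rF$. Adding the two gives \eqref{id2}.
\end{proof}

\section{Convergence to a stable population}\label{s3}

Let $h$ be a locally bounded function, of any sign. We convolve \eqref{ren} with $h$, subtract the result from \eqref{ren}, and use $h*x_i=\sum_jh*\beta_{ij}$. We find that $x$ also solves \eqref{ren} with the data
\begin{equation}\label{tilde}
\wt k_g=k_g+h-h*k_g,\qquad \wt f_i=f_i-h*f_i .
\end{equation}
We use this freedom to make the kernels monotone. We assume that the $f_i$ are locally Lipschitz, and that there are $r_0\in\R$ and a function $h$ such that
\begin{gather}
k_g\geq0,\quad f_i\geq0,\qquad k_g(t)+|h(t)|+f_i(t)+|\dot f_i(t)|\leq Ce^{r_0t},\label{as1}\\
a\mapsto e^{-r_0a}\,\wt k_g(a)\ \hbox{ is non-negative and non-increasing, for all } g.\label{as2}
\end{gather}
We consider solutions such that
\begin{equation}\label{as3}
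\liminf_{t\to\infty}\frac{\log x_i(t)}t>-\infty\quad\hbox{for all } i,\qquad\qquad
\limsup_{t\to\infty}\frac{\log B(t)}t>r_0 .
\end{equation}
Both conditions are easy to check when no $f_i$ vanishes identically. The first holds if $\underline k=\min_gk_g$ is not zero almost everywhere, by the renewal theorem applied to $x_i\geq f_i+\underline k*x_i$. The second holds if one allele $i$ satisfies $\wh k_{ij}(r_0)>1$ for all $j$. Indeed, we would otherwise have $\infty>\wh x_i(r)\geq\wh f_i(r)+\wh x_i(r)$ for $r$ slightly above $r_0$.

\begin{theorem}\label{t3}
Assume \eqref{as1}-\eqref{as2}, and let $x$ be a solution of \eqref{ren} satisfying \eqref{as3}. There are a probability vector $p^*$ and numbers $r^*>r_0$, $\alpha>0$ such that, as $t\to\infty$,
\[
p(t)=p^*+O(t^{-\alpha}),\qquad \frac{\beta_{ij}(t-a)}{B(t)}\longrightarrow p_i^*p_j^*e^{-r^*a}\quad\hbox{locally uniformly in } a .
\]
For each $r<r^*$, we have $B(t-a)\leq C_re^{-ra}B(t)$ for $t$ large and all $a\geq0$. Finally,
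\begin{equation}\label{kkt}
W_i(r^*,p^*)\leq1\quad\hbox{for all } i,\qquad\hbox{with equality if } p_i^*>0 .
\end{equation}
\end{theorem}

In terms of \eqref{pde}, the joint distribution of age and genotype approaches that of an exponentially growing solution. Conditions \eqref{kkt} are the first order conditions for $p^*$ to maximize the Malthusian parameter on the simplex. The limit may lie on the boundary and need not be an isolated equilibrium.

\begin{proof}
Multiplying $x$, $f$, $k$ and $h$ by $e^{-r_0t}$, we may suppose that $r_0=0$. In Steps 1 to 3, all quantities of Section~\ref{s2} are computed with the data \eqref{tilde}, and we omit the tildes. Thus the $k_g$ are non-negative, non-increasing and bounded by some $K$. For $r>0$ we have
\[
W_i(r,p)\leq K/r,\qquad 0\leq r\cH_r\leq\cD_r .
\]
By Gronwall's lemma, $\omega=\limsup t^{-1}\log B(t)$ is finite. It is positive by \eqref{as3}, and we take $K>\omega$. We only consider large times, for which $x_i>0$, $\ell_i=O(t)$ and $|f_i|+|\dot f_i|=O(t)$. All terms containing $f$ in Lemma~\ref{lem} are then $O(t^2)$, uniformly for bounded $r$.

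\medskip\noindent{\it Step 1. The functional converges.}
From \eqref{id1} we get, for $0<r\leq 2K$,
\begin{equation}\label{up}
L-rA\leq\frac Kr B+O(t^2),\qquad\quad L-2KA\leq-\frac B2+O(t^2).
\end{equation}
By \eqref{id2}, the derivative of $e^{-rt}(L-rA)$ is bounded below by an integrable function.

Fix $0<r<r'<\omega$. Then $L-r'A\geq-Ce^{r't}$, and the second inequality in \eqref{up} gives
\begin{equation}\label{low}
2KA\geq B/2-Ce^{r't},\qquad\hbox{whence}\qquad L-rA\geq cB-Ce^{r't}.
\end{equation}
So $e^{-rt}(L-rA)$ is not bounded above, and consequently it tends to $+\infty$. By \eqref{up}, $e^{-rt}B\to\infty$. This is true for every $r<\omega$.

Now \eqref{low} shows that $A\geq cB$, and it follows that $\liminf\rho\geq r'$. Using \eqref{up} again, we find $\rho\leq2K$ and $A\leq CB$ for $t$ large. We put
\[
\e(t)=e^{-\omega t/2},\qquad E(t)=\frac{\cD_{\rho(t)}(t)}{B(t)}+\e(t).
\]
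Since $t^2=o(\e B)$, identity \eqref{id2} with $r=\rho(t)$ gives $\dot\rho\geq cE-C\e$. Hence $\rho$ has a limit $r^*>0$, the function $E$ is integrable, and
\begin{equation}\label{S}
S(t):=\int_t^\infty E(s)\dd s\leq C\big(|r^*-\rho(t)|+\e(t)\big).
\end{equation}

\medskip\noindent{\it Step 2. What the dissipation controls.}
We claim that
\begin{gather}
1-C\e\leq W(\rho,p)\leq1+CE,\label{e1}\\
\sum_ip_i\big(W_i(\rho,p)-1\big)^2\leq CE,\label{e2}\\
|\dot p|+|\dot B/B-\rho|\leq C\big(E+\sqrt E\big).\label{e3}
\end{gather}
The first line is \eqref{id1} with $r=\rho$. For the second, we use $\Phi(y,z)\geq(\sqrt y-\sqrt z)^2$ and the triangle inequality in $L^2$, with respect to $j$ and $a$. This gives
\[
\sum_i\Big(\sqrt{x_i-f_i}-\sqrt{x_iW_i(\rho,p)}\Big)^2\leq\cH_\rho\leq CBE .
\]
Since $\big(\sqrt{x_i}-\sqrt{x_i-f_i}\big)^2\leq|f_i|$ and the $W_i$ are bounded, \eqref{e2} follows.

For the third, we insert $|y-z|\leq\Phi(y,z)+2\sqrt{z\Phi(y,z)}$ into \eqref{id3}. We have $\sum_g\int e^{-\rho a}\beta_g(t)m_g^\rho({\rm d}a)\leq KB$, so the Cauchy--Schwarz inequality yields
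\[
\sum_i|\dot x_i-\rho x_i|\leq\cD_\rho+2\sqrt{KB\,\cD_\rho}+O(t),
\]
which implies \eqref{e3}.

\medskip\noindent{\it Step 3. The trajectory has finite length.}
Consider the polynomial
\[
G(y)=\sum_{i,j}\wh k_{ij}(r^*)y_i^2y_j^2-|y|^4,\qquad y\in\R^n .
\]
The \L ojasiewicz inequality \cite{Lo} states that, near any zero of an analytic function $G$, one has $|G|^\theta\leq C|\nabla G|$ for some $\theta<1$. Here $G$ is homogeneous, so $\nabla G\neq0$ wherever $G\neq0$. By compactness, the inequality holds on the whole unit sphere, with one exponent $\theta\in(1/2,1)$.

We apply it at $y_i=\sqrt{p_i(t)}$, where $G=W(r^*,p)-1$ and $\p_iG=4y_i(W_i(r^*,p)-1)$. By \eqref{e2},
\[
|W(r^*,p)-1|^\theta\leq C\big(\sqrt E+|r^*-\rho|\big).
\]
Each $\wh k_g$ which is not identically zero has a negative logarithmic derivative near $r^*$, and $W(\rho,p)\geq1/2$. Hence $|W(\rho,p)-W(r^*,p)|\geq c|r^*-\rho|$ for $t$ large. With \eqref{e1}, we obtain, when $E\leq1$,
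\[
|r^*-\rho|^\theta\leq C\big(\sqrt E+|r^*-\rho|\big).
\]
The last term can be absorbed because $\theta<1$ and $\rho\to r^*$. In view of \eqref{S}, we have proved that
\[
S^\theta\leq C\sqrt E
\]
for almost every large $t$, the case $E\geq1$ being trivial.

Since $\dot S=-E$, this has two consequences. First $\dot S\leq-cS^{2\theta}$, so that $S=O(t^{-1/(2\theta-1)})$. Second $\sqrt E\leq-C\dot SS^{-\theta}$, so that $\int_t^\infty\sqrt E\leq CS(t)^{1-\theta}$. By \eqref{e3}, $p(t)$ converges to some $p^*$ at a polynomial rate, and $\dot B/B-\rho$ is integrable at infinity. As $\rho\to r^*$, the statements on $\beta_{ij}(t-a)$ and $B(t-a)$ follow.

\medskip\noindent{\it Step 4. Identification of the limit.}
We return to the original data, for which $f\geq0$. Dividing \eqref{ren} by $B(t)$ and using dominated convergence, we get $p_i^*=p_i^*W_i(r^*,p^*)$.

Suppose that $W_i(r^*,p^*)>1$ for some $i$. We can then choose $r>r^*$ such that $W_i(r,p(t))\geq1$ for $t$ large. The function
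\[
V_i(t)=\sum_j\int_0^te^{-rs}\beta_{ij}(s)\int_{t-s}^\infty e^{-ra}k_{ij}(a)\dd a\dd s
\]
is positive for $t$ large, and it tends to $0$ because $e^{-rs}B(s)$ is integrable. But
\[
\dot V_i=e^{-rt}\big[x_i\,(W_i(r,p)-1)+f_i\big]\geq0
\]
for $t$ large, a contradiction. This proves \eqref{kkt}.
\end{proof}

\section{Several life histories}\label{s4}

We now check \eqref{as2} in four situations. In the first three, $r_0=0$, so that Theorem~\ref{t3} concerns growing populations.

\paragraph{Declining maternity.} If the $k_g$ are bounded and non-increasing, we take $h=0$. The genotypes may differ arbitrarily in fertility and in mortality.

\paragraph{A juvenile stage.} Suppose that juveniles leave their stage at a common rate $\lambda>0$, and that the expected fertility $c_g(a)$ at time $a$ after maturation is bounded and non-increasing. Juvenile viability may be included in $c_g$. Then $k_g=e^{-\lambda\cdot}*c_g$. With $\mu>\lambda$ and $h(a)=(\mu-\lambda)e^{-\mu a}$, we find $\wt k_g=h+e^{-\mu\cdot}*c_g\geq0$ and
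\[
\wt k_g'(a)=\big[c_g(0+)-\mu(\mu-\lambda)\big]e^{-\mu a}+\int_{(0,a]}e^{-\mu(a-s)}\dd c_g(s).
\]
This is non-positive for $\mu$ large. Again there is no restriction on the strength of selection.

\paragraph{A fixed age at maturity.} Let $k_g(a)=b_ge^{-d_g(a-\tau)}{\bf 1}_{\{a>\tau\}}$ with $d_g>0$, and set $b=\max_gb_g$. Assume that
\[
b\,\frac{e^{d_g\tau}-1}{d_g}\leq1\qquad\hbox{for all } g .
\]
We take $h=b\,{\bf 1}_{[0,\tau]}$. Then $\wt k_g$ equals $b$ on $(0,\tau)$, jumps to $b_g\leq b$ at $\tau$, and is non-increasing on $(\tau,2\tau)$. It is continuous at $2\tau$, and afterwards equals $[1-b(e^{d_g\tau}-1)/d_g]\,k_g$. Thus \eqref{as2} holds.

\paragraph{General life histories.} When selection is weak enough, the shape of the maternity function is irrelevant.

\begin{corollary}\label{weak}
Let $\kappa\geq0$ be a Lipschitz function on $[0,\infty)$, supported in $[0,\bar a]$ and not identically zero. There is $\e_0>0$, depending only on $\kappa$ and $\bar a$, with the following property. Let $n$ be arbitrary, and let the $k_g\geq0$ be supported in $[0,\bar a]$ with $\|k_g-\kappa\|_{W^{1,\infty}}\leq\e_0$. Let the $f_i\geq0$ be Lipschitz, compactly supported and not identically zero. Then the conclusions of Theorem~\ref{t3} hold.
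\end{corollary}

\begin{proof}
After multiplication by an exponential, we may suppose that $\int\kappa=1$. The renewal density $u=\sum_{m\geq1}\kappa^{*m}$ satisfies $|u(a)-u_\infty|\leq Ce^{-2\lambda a}$ for some constant $u_\infty$ and some $\lambda>0$, see \cite[Chapter VII]{As}. We set
\[
e_\lambda(a)=\lambda e^{-\lambda a},\qquad h=e_\lambda-u+e_\lambda*u .
\]
Then $|h(a)|\leq Ce^{-\lambda a}$. Since $u=\kappa+\kappa*u$, we also have $\kappa+h-h*\kappa=e_\lambda$. Therefore, with $q_g=k_g-\kappa$,
\[
\wt k_g=e_\lambda+q_g-h*q_g .
\]
The function $q_g-h*q_g$ and its derivative are bounded by $C\e_0e^{-\lambda a}$. So \eqref{as1}-\eqref{as2} hold with $r_0=-\lambda/2$ if $\e_0$ is small. Decreasing $\e_0$ if necessary, we have $\wh k_g(r_0)>1$ for all $g$, and $\min_gk_g$ is not identically zero. This gives \eqref{as3}.
\end{proof}

\section{Heterozygote advantage}\label{s5}

When there is a polymorphic equilibrium satisfying the classical stability condition, the limit can be identified.

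\begin{corollary}\label{poly}
In the setting of Theorem~\ref{t3}, let $\bar p$ be a probability vector with positive entries, and let $\bar r>r_0$. Assume that $W_i(\bar r,\bar p)=1$ for all $i$, and that the matrix $\wh k(\bar r)$ is negative definite on $\{\sum_i\xi_i=0\}$. Then $p^*=\bar p$ and $r^*=\bar r$.
\end{corollary}

\begin{proof}
We have $W(\bar r,p^*)\leq1=W(r^*,p^*)$, with equality only if $p^*=\bar p$. Hence $r^*\leq\bar r$. By \eqref{kkt} and symmetry, $\bar p\cdot\wh k(r^*)p^*\leq1=\bar p\cdot\wh k(\bar r)p^*$. Hence $r^*\geq\bar r$.
\end{proof}

From now on $n=2$, and the $k_g\geq0$ are bounded and compactly supported. We define $r_g$ by $\wh k_g(r_g)=1$, with $r_g=-\infty$ if $k_g=0$. Norton's question concerns the case $r_{12}>\max(r_{11},r_{22})$. There is then a unique $\bar r$ between these two numbers such that $w_1=\wh k_{11}(\bar r)$, $w_2=\wh k_{22}(\bar r)$ and $w=\wh k_{12}(\bar r)$ satisfy
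\begin{equation}\label{eqw}
w-1=\sqrt{(1-w_1)(1-w_2)} .
\end{equation}
The polymorphic equilibrium is given by $\bar p_1/\bar p_2=\sqrt{(1-w_2)/(1-w_1)}$. Corollary~\ref{poly} excludes oscillations for the life histories of Section~\ref{s4}. Our last result needs neither monotonicity nor weak selection, and the maternity function of the heterozygote is arbitrary. It includes the case of a lethal homozygote.

\begin{theorem}\label{t4}
Assume that $k_{11}\neq0$, that $k_{22}=\vartheta k_{11}$ for some $\vartheta\in[0,1]$, and that $r_{12}>r_{11}$. Let $x$ be a solution of \eqref{ren}, with $f$ compactly supported, such that $x_1,x_2>0$ for large times. Then $e^{-\bar rt}x(t)\to c\,\bar p$ for some $c>0$.
\end{theorem}

\begin{proof}
We work at large times, and we write $\bar k(a)=\int_a^\infty k$ for any kernel $k$. Note that $\frac{\rm d}{{\rm d}t}(\bar k*v)=(\int k)\,v-k*v$. The system reads
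\begin{equation}\label{q}
q:=k_{12}*\beta_{12}-\beta_{12}=\beta_{11}-k_{11}*\beta_{11}=\beta_{22}-k_{22}*\beta_{22},\qquad \beta_{12}^2=\beta_{11}\beta_{22}.
\end{equation}

\medskip\noindent{\it Step 1. If $\vartheta<1$, then $P=\beta_{11}-\vartheta\beta_{22}$ is eventually positive.}
In this step we normalize so that $r_{11}=0$, whence $\int k_{11}=1<\int k_{12}$. By \eqref{q},
\[
P=k_{11}*P+(1-\vartheta)\beta_{22}.
\]
So $Y=\bar k_{11}*P$ satisfies $\dot Y=(1-\vartheta)\beta_{22}$.

If $Y(t_0)>0$ at some large time $t_0$, we are done. Indeed, $P$ dominates the solution of $v=k_{11}*v$ on $(t_0,\infty)$ which equals $P$ before $t_0$, and this solution tends to $Y(t_0)/\int\bar k_{11}$ by the renewal theorem.

Otherwise $Y\leq0$. Then $\beta_{22}$ is integrable at infinity. So is $\beta_{11}$, because $\bar k_{11}*\beta_{11}\leq\bar k_{11}*\beta_{22}$, and so is $\beta_{12}$. The positive function $\bar k_{11}*\beta_{11}+\bar k_{12}*\beta_{12}$ thus tends to $0$. But its derivative is $(\int k_{12}-1)\beta_{12}>0$, which is absurd.

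\medskip\noindent{\it Step 2. The solution converges.}
From now on we normalize so that $\bar r=0$. By \eqref{eqw}, the function $V=\sum_g\bar k_g*\beta_g$ satisfies
\[
\dot V=-\Big(\sqrt{(1-w_1)\beta_{11}}-\sqrt{(1-w_2)\beta_{22}}\Big)^2 ,
\]
so it decreases to some $V_\infty\geq0$. For each $g$ with $k_g\neq0$, the integrals of $\beta_g$ over unit intervals are therefore bounded. By \eqref{ren}, $x$ is bounded and uniformly continuous.

Any limit of time translates of $x$ is a bounded solution on $\R$ along which $V=V_\infty$. It is thus of the form $B(t)\bar p$, where $B$ is invariant under convolution with the probability density $\sum_{i,j}\bar p_i\bar p_jk_{ij}$. By the Choquet--Deny theorem \cite[Section XI.9]{Fe}, $B$ is a constant $c$, and this constant is determined by $V_\infty$. Hence $x(t)\to c\bar p$ with $c\geq0$.

\medskip\noindent{\it Step 3. The limit is not zero.}
We write $k_{ii}=w_i\kappa$ and $k_{12}=w\kappa_0$, where $\kappa$ and $\kappa_0$ are probability densities. For $\tau\in(0,1)$, we set
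\[
c_1=\tau(1-w_1),\qquad c_2=(1-\tau)(1-w_2),\qquad \sigma=c_1w_2+c_2w_1>0,\qquad Q_\tau=c_1\beta_{11}+c_2\beta_{22}.
\]
Let $\nu({\rm d}\tau)={\rm d}\tau/(\pi\sqrt{\tau(1-\tau)})$. We have $\int(\tau y+(1-\tau)z)^{-1}\nu({\rm d}\tau)=(yz)^{-1/2}$ for $y,z>0$, so that by \eqref{eqw},
\begin{equation}\label{arc}
\frac1{\beta_{12}}=(w-1)\int_0^1\frac{\nu({\rm d}\tau)}{Q_\tau}.
\end{equation}
On the other hand, \eqref{q} gives
\[
\sigma\,\frac q{Q_\tau}=\frac{c_1w_2\beta_{11}+c_2w_1\beta_{22}}{c_1\beta_{11}+c_2\beta_{22}}-w_1w_2\,\frac{\kappa*Q_\tau}{Q_\tau}.
\]
Suppose that $\vartheta<1$, and let $z=\kappa*P/P$. By \eqref{q} and Step 1, $(\beta_{11},\beta_{22})$ is a positive multiple of $(1-w_2z,\,1-w_1z)$. The first fraction on the right hand side is therefore
\[
\phi(z)=\frac{c_1w_2(1-w_2z)+c_2w_1(1-w_1z)}{c_1+c_2-\sigma z},\qquad\hbox{with}\qquad
\phi'(z)=-\frac{c_1c_2(w_1-w_2)^2}{(c_1+c_2-\sigma z)^2}.
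\]
This function is decreasing and concave on the half-line where its denominator is positive. That half-line contains $z$ and $1$, and $\phi(1)=\sigma+w_1w_2$. Bounding $\phi$ by its tangent at $1$, we get
\begin{equation}\label{tan}
\frac q{Q_\tau}\leq1-\gamma_\tau\Big(\frac{\kappa*P}P-1\Big)-\delta_\tau\Big(\frac{\kappa*Q_\tau}{Q_\tau}-1\Big).
\end{equation}
Here $\gamma_\tau=|\phi'(1)|/\sigma$ and $\delta_\tau=w_1w_2/\sigma$ are non-negative and bounded in $\tau$. If $\vartheta=1$, the first fraction equals $w_1=\sigma+w_1w_2$, and \eqref{tan} holds with the term in $P$ omitted. We omit this term below as well in that case.

Since $q/\beta_{12}=w\,\kappa_0*\beta_{12}/\beta_{12}-1$, combining \eqref{arc} and \eqref{tan} gives
\[
w\Big(\frac{\kappa_0*\beta_{12}}{\beta_{12}}-1\Big)+(w-1)\int_0^1\Big[\gamma_\tau\Big(\frac{\kappa*P}P-1\Big)+\delta_\tau\Big(\frac{\kappa*Q_\tau}{Q_\tau}-1\Big)\Big]\nu({\rm d}\tau)\leq0 .
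\]
For any positive $v$, Jensen's inequality shows that
\[
\frac{\kappa*v}v-1\geq\kappa*\log v-\log v=-\frac{\rm d}{{\rm d}t}\big(\bar\kappa*\log v\big),
\]
and the same is true for $\kappa_0$. Consequently
\[
\Lambda=w\,\bar\kappa_0*\log\beta_{12}+(w-1)\int_0^1\big[\gamma_\tau\,\bar\kappa*\log P+\delta_\tau\,\bar\kappa*\log Q_\tau\big]\nu({\rm d}\tau)
\]
is non-decreasing. As $\beta_{12}$, $P$ and $Q_\tau$ are bounded by $B$, we would have $\Lambda\to-\infty$ if $B\to0$. Hence $c>0$.
\end{proof}

\end{document}
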